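# Discrete Poincaré Inequalities and Quasi-Interpolation on Delaunay Triangulations without Shape Regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Crouzeix–Raviart and lowest-order Raviart–Thomas finite element methods are stable and converge with optimal order on every Delaunay triangulation in any dimension $n\ge2$. No angle condition is imposed, and any number of arbitrarily flat slivers is allowed. The key is a commuting quasi-interpolation whose error is bounded by the circumradius times a constant that depends only on $n$. The discrete Poincaré and Friedrichs inequalities and an enrichment estimate hold with explicit absolute constants. A counterexample shows that the discrete Poincaré and Friedrichs constants are unbounded on general tetrahedral meshes.

**AMS Subject Classification.** 65N30, 65N15, 65N50

## 1 Introduction

Carstensen and Hellwig [CH18] computed the constants in the basic tools for nonconforming finite elements: the discrete Poincaré and Friedrichs inequalities, an enrichment operator, and a quasi-interpolation. Apart from estimates for bisections of a single simplex, their bounds are two-dimensional and blow up as the minimal angle tends to zero. Their application was a threshold for the bulk parameter, which has since been removed for conforming elements [DS26].

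The dependence on the shape of the simplices has remained, and in three dimensions it is a practical obstacle. Delaunay refinement [She98] controls edge lengths and circumradii but leaves *slivers*, that is, tetrahedra with four almost coplanar and almost cocircular vertices. Much work goes into removing slivers [CDE+00] or modifying the finite element scheme to tolerate them [QLM+26]. This paper shows that the Crouzeix–Raviart and Raviart–Thomas methods need neither remedy in order to converge. Let $\mathcal T$ be any Delaunay triangulation of a polytope $\Omega\subset\mathbb R^n$, and let $R$ be its largest circumradius.

The main result is a *commuting quasi-interpolation* $J$ onto the Raviart–Thomas space with
$$
\operatorname{div}J\sigma=\Pi_0\operatorname{div}\sigma,\qquad \|\sigma-J\sigma\|_{L^2(\Omega)}\le 2C(n)\,R\,\|D\sigma\|_{L^2(\mathbb R^n)}\tag{1.1}
$$
for all $\sigma\in H^1(\mathbb R^n;\mathbb R^n)$. For gradients, the factor $2C(n)$ can be replaced by $7$ in every dimension. Theorem 4.1 also allows a local mesh-size in place of $R$.

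The main consequence is the *convergence of the unmodified finite element methods*. For the Poisson problem with right-hand side $f$ on a convex domain, the Crouzeix–Raviart solution $u_{CR}$ and the Raviart–Thomas flux $\sigma_{RT}$ satisfy
$$
\|\nabla_{NC}(u-u_{CR})\|+\|\nabla u-\sigma_{RT}\|+R^{-1}\|u-u_{CR}\|\le C(\Omega)\,R\,\|f\|.\tag{1.2}
$$
Variable coefficients, nonconvex domains, and the Stokes equations are covered as well.

The analysis also yields the *discrete Friedrichs inequality* and an *enrichment operator* $E$ with values in $H^1(\mathbb R^n)$. If $\Omega$ lies in a ball of radius $L$, then every Crouzeix–Raviart function $v$ with zero boundary values satisfies
$$
\|v\|\le 2.2\,L\,\|\nabla_{NC}v\|,\qquad \|\nabla Ev\|\le\|\nabla_{NC}v\|,\qquad \|v-Ev\|\le 8R\,\|\nabla_{NC}v\|.\tag{1.3}
$$
Some hypothesis on the mesh is necessary. For $n=3$, the first inequality fails on general triangulations, whatever the constant and however small the mesh-size.

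Discrete Poincaré and Friedrichs inequalities are available on shape-regular meshes [Bre03, Voh05] and under a semiregularity condition [Ish26]. The error analysis under the maximum angle condition is due to [AD99, AADL11]. Kobayashi and Tsuchiya [KT18] proved bounds in terms of the circumradius for $n=2$, so (1.2) is new only for $n\geq3$. The three-dimensional estimates of [IKT21] go beyond the maximum angle condition, but their geometric parameter blows up on slivers. Indeed, the canonical Raviart–Thomas interpolant, on which these error analyses rely, is unbounded there (Example 4.5). Isolated degenerate cells are treated in [DLL19], and [Osw17] shows that the Crouzeix–Raviart method can diverge on distorted meshes. Convergence in the presence of slivers is known for the Voronoi control volume method under a bound on the radius-edge ratio [MTTW99]. No such bound is needed here.

The proofs compare the $L^2$ norm of a Raviart–Thomas field with a finite volume norm on the dual Voronoi mesh. For $n=2$, this comparison is the identity of [BMO96]. For $n\ge3$, an additional term appears on the faces of codimension two. The new observation is that this term is the area form of a polygon, and that Minkowski's mixed area inequality bounds it by the circulation around a Voronoi face. The interpolant is therefore constructed from a discrete div-curl system, as in the covolume method [Nic92].

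Section 2 fixes the notation and proves the identity behind all estimates. Section 3 contains the discrete Poincaré and Friedrichs inequalities and the counterexample. Sections 4 and 5 treat the quasi-interpolation and the enrichment operator, and Section 6 derives the error estimates. The results concern lowest-order elements. They do not cover constrained Delaunay triangulations, and they say nothing about the conditioning of the linear systems.

## 2 Notation

Let $n\ge2$, and let $\mathcal T$ be a face-to-face triangulation of a bounded Lipschitz polytope $\Omega\subset\mathbb R^n$ into nondegenerate simplices, with vertex set $\mathcal N$. *Sides* $F$ and *ridges* $S$ are the faces of codimension one and two. A simplex $T$ has diameter $h_T$, circumradius $R_T$, and outer unit normal $\nu_T$. Set $R:=\max_TR_T$. An interior side $F=T_+\cap T_-$ carries the normal $\nu_F:=\nu_{T_+}$.

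The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2$, with the Frobenius norm for matrices. The $L^2$ projection onto the piecewise constants $P_0(\mathcal T)$ is $\Pi_0$. On every simplex [PW60, Beb03],
$$
\|v-\Pi_0v\|_{L^2(T)}\le \frac{h_T}{\pi}\|\nabla v\|_{L^2(T)}.\tag{2.1}
$$

The space $H^1_{NC}(\mathcal T)$ consists of the piecewise $H^1$ functions whose jumps have mean zero on every interior side. In $H^1_{NC,0}(\mathcal T)$, the means on the boundary sides vanish too. The piecewise affine functions in the latter space form $CR^1_0(\mathcal T)$. The interpolation $I_{NC}$ preserves the means on all sides and satisfies $\nabla_{NC}I_{NC}=\Pi_0\nabla_{NC}$.

The space $RT_0(\mathcal T)$ consists of the fields in $H(\operatorname{div},\Omega)$ of the form $a_T+b_Tx$ on each $T$, with $a_T\in\mathbb R^n$ and $b_T\in\mathbb R$. Their normal components are constant on each side and serve as degrees of freedom. Hence
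$$
(\nabla_{NC}v,\tau)+(v,\operatorname{div}\tau)=0\qquad\text{for }\tau\in RT_0(\mathcal T)\tag{2.2}
$$
if $v\in H^1_{NC,0}(\mathcal T)$, or if $v\in H^1_{NC}(\mathcal T)$ and $\tau\cdot\nu=0$ on $\partial\Omega$.

**Definition 2.1.** The triangulation $\mathcal T$ is *weighted Delaunay* with weights $w_P\ge0$, $P\in\mathcal N$, if for each $T\in\mathcal T$ there is a point $c_T$ such that
$$
P\mapsto|c_T-P|^2+w_P
$$
attains its minimum over $\mathcal N$ exactly at the vertices of $T$. It is *Delaunay* if this holds with arbitrarily small weights.

For vertices in general position, a Delaunay triangulation is one whose circumballs contain no further vertex. The small weights break ties between cospherical vertices in the usual way [DT11].

The following standard facts are used [DRS10]. For generic weights, all sets of minimizers of $P\mapsto |y-P|^2+w_P$, $y\in\mathbb R^n$, are affinely independent, and their convex hulls triangulate the convex hull of the points. A small perturbation of the weights therefore extends a weighted Delaunay triangulation of $\Omega$ to one of $\operatorname{conv}\Omega$. On each interior side,
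$$
c_{T_-}-c_{T_+}=d_F\,\nu_F\qquad\text{with }d_F>0.\tag{2.3}
$$
For $\psi\in P_0(\mathcal T)$, define the *two-point gradient* $\nabla_*\psi\in RT_0(\mathcal T)$ by
$$
\nabla_*\psi\cdot\nu_F:=(\psi|_{T_-}-\psi|_{T_+})/d_F
$$
on interior sides and by zero normal components on boundary sides.

Given a ridge $S$, let $t(\theta)=(\cos\theta,\sin\theta)$ and $\nu(\theta):=t'(\theta)$ be unit vectors in the plane orthogonal to $S$. Each simplex $T\supset S$ occupies an interval $\Theta_T$ of angles. For $\tau\in RT_0(\mathcal T)$, set
$$
s(\theta):=\tau|_T(x)\cdot\nu(\theta)\quad\text{for }\theta\in\Theta_T,\ x\in S,\qquad
\mu_S(\tau):=\sum_{T\supset S}\int_{\Theta_T}\big(s'^2-s^2\big)\,d\theta .
$$
The function $s$ does not depend on $x$, because $\tau|_T(x)-\tau|_T(x')$ is parallel to $S$ for $x,x'\in S$. It is continuous, because the normal components of $\tau$ are. For $n=2$, integrals over $S$ are point evaluations.

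**Lemma 2.2 (ridge identity).** *Let $W$ be continuous and, on each simplex, a quadratic polynomial with Hessian $-I$. Then every $\tau\in RT_0(\mathcal T)$ satisfies*
$$
\begin{aligned}
&\int_\Omega\Big(-|\tau|^2+2\,(\nabla W\cdot\tau)\operatorname{div}\tau+\frac{n-1}{n}W(\operatorname{div}\tau)^2\Big)\\
&\qquad=\sum_{T}\int_{\partial T}(\tau\cdot\nu_T)^2\,\nabla W|_T\cdot\nu_T+\sum_S\mu_S(\tau)\int_SW .
\end{aligned}
$$

*Proof.* On $T$, write $\tau=a+bx$ and $g:=\nabla W\cdot\tau+(n-1)bW$. The integrand on the left equals $\operatorname{div}(g\tau)$. On a side $F$ of $T$, the tangential part $\tau_\parallel$ has surface divergence $(n-1)b$, so
$$
g=(\tau\cdot\nu_T)\,\nabla W\cdot\nu_T+\operatorname{div}_F(W\tau_\parallel).
$$
Apply the divergence theorem on $T$ and then on each $F$, where $\tau\cdot\nu_T$ is constant. With the outer conormal $m_{F,S}$ of $F$ at $S$, this gives
$$
\int_T\operatorname{div}(g\tau)=\int_{\partial T}(\tau\cdot\nu_T)^2\,\nabla W\cdot\nu_T+\sum_{F\subset T}\sum_{S\subset F}\int_SW\,(\tau\cdot\nu_T)(\tau\cdot m_{F,S}).
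$$
On $\Theta_T$, we have $s'=-\tau\cdot t$ and $(ss')'=s'^2-s^2$. At both ends of $\Theta_T$, $m_{F,S}=-t$. Moreover, $\nu_T=\nu(\theta)$ at the upper end and $\nu_T=-\nu(\theta)$ at the lower end. The two terms $(\tau\cdot\nu_T)(\tau\cdot m_{F,S})$ that belong to $S$ therefore add up to $\int_{\Theta_T}(s'^2-s^2)$. Now sum over $T$. ∎

Let $S$ be an interior ridge of a weighted Delaunay triangulation. Let $F_j$ be the sides that contain it, at the angles $\theta_j$. By (2.3), the points $c_T$ with $T\supset S$ form a closed polygon with edge vectors $d_{F_j}\nu(\theta_j)$. This *dual polygon* $S^*$ is convex, has outer normals $t(\theta_j)$, and has positive area $|S^*|$. The *circulation* of $\tau$ around it is
$$
\Gamma_S(\tau):=\sum_jd_{F_j}\,s(\theta_j).
$$
For a two-point gradient, the sum telescopes and $\Gamma_S(\nabla_*\psi)=0$.

The next lemma is Minkowski's mixed area inequality [Sch14] in the form needed here.

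**Lemma 2.3.** *Every interior ridge and every $\tau\in RT_0(\mathcal T)$ satisfy*
$$
-\mu_S(\tau)\le\frac{\Gamma_S(\tau)^2}{2|S^*|}.
$$

*Proof.* For $2\pi$-periodic functions, set $B(a,b):=\int_0^{2\pi}(ab-a'b')$. Wirtinger's inequality gives $B(a,a)\le0$ whenever $a$ has mean zero.

Define $h(\theta):=c_T\cdot t(\theta)$ on $\Theta_T$. By (2.3), $h$ is continuous and $h''+h=\sum_jd_{F_j}\delta_{\theta_j}$. Hence
$$
B(s,h)=\Gamma_S(\tau),\qquad B(h,h)=\sum_jd_{F_j}h(\theta_j)=2|S^*|>0 .
$$
In particular, $h$ has nonzero mean. Choose $\lambda$ such that $s-\lambda h$ has mean zero. Then
$$
0\ge B(s-\lambda h,s-\lambda h)\ge B(s,s)-B(s,h)^2/B(h,h),
$$
and $B(s,s)=-\mu_S(\tau)$. ∎

## 3 Discrete Poincaré and Friedrichs Inequalities

In this section, $\Omega$ lies in the ball of radius $L$ around $x_0$, and $\bar v$ is the mean of $v$ over $\Omega$.

**Theorem 3.1.** *Let $\mathcal T$ be weighted Delaunay with arbitrary weights. Then*
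$$
\|v\|\le2.2\,L\,\|\nabla_{NC}v\|\qquad\text{for all }v\in H^1_{NC,0}(\mathcal T).
$$
*If $\Omega$ is convex, then also*
$$
\|v-\bar v\|\le2.2\,L\,\|\nabla_{NC}v\|\qquad\text{for all }v\in H^1_{NC}(\mathcal T).
$$

The proof rests on a bounded right inverse of the divergence.

**Lemma 3.2.** *For each $f\in P_0(\mathcal T)$ there is $\tau\in RT_0(\mathcal T)$ with $\operatorname{div}\tau=f$ and $\|\tau\|^2\le\frac{17}4L^2\|f\|^2$. If $\Omega$ is convex and $\bar f=0$, one can achieve $\tau\cdot\nu=0$ on $\partial\Omega$ and $\|\tau\|\le2L\|f\|$.*

*Proof.* Begin with the second case. The map $\psi\mapsto\operatorname{div}\nabla_*\psi$ is a weighted Laplacian on a connected graph. So there is $\tau=\nabla_*\psi$ with $\operatorname{div}\tau=f$.

Lemma 2.3 gives $\mu_S(\tau)\ge0$ on interior ridges. At a boundary ridge, $s$ vanishes at both ends of an interval of length at most $\pi$, so again $\mu_S(\tau)\ge0$.

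Apply Lemma 2.2 with $W:=(L^2-|x-x_0|^2)/2\ge0$. The terms on interior sides cancel, and those on boundary sides vanish. Hence $\|\tau\|^2\le2(f\nabla W,\tau)+\int Wf^2$, and so
$$
\|\tau-f\nabla W\|^2\le\int_\Omega\big(|x-x_0|^2+W\big)f^2\le L^2\|f\|^2 .
$$
Since $|\nabla W|\le L$, it follows that $\|\tau\|\le2L\|f\|$.

In the general case, extend $\mathcal T$ to $\operatorname{conv}\Omega$ and extend $f$ by zero. Let $f_1$ be the mean of $f$ over $\operatorname{conv}\Omega$. Apply the second case to $f-f_1$ and add the field $f_1(x-x_0)/n$. The norm of the result is at most $2L\|f-f_1\|+L\|f_1\|/2\le\frac{\sqrt{17}}2L\|f\|$. ∎

*Proof of Theorem 3.1.* Take $f:=\Pi_0v$, respectively $f:=\Pi_0v-\bar v$, in Lemma 3.2. Then (2.2) gives $\|f\|^2=-(\nabla_{NC}v,\tau)$, so $\|f\|^2\le\frac{17}4L^2\|\nabla_{NC}v\|^2$. Add the square of (2.1), where $h_T\le2L$, and note that $17/4+4/\pi^2<2.2^2$. ∎

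The hypothesis on the triangulation cannot be omitted. The following construction adapts a grid of interlocking rods known from binary space partitions [PY92].

**Theorem 3.3.** *Let $n=3$ and $h,M>0$. There are a triangulation $\mathcal T$ of $\Omega$ with $\max_T h_T\le h$ and a function $v\in CR^1_0(\mathcal T)$ with*
$$
\|v\|\ge\|v-\bar v\|>M\|\nabla_{NC}v\|.
$$

*Proof. Step 1: a piecewise constant function.* Let $I_j:=[2j,2j+1]$ for $j=0,1,2$, and let $(\gamma_0,\gamma_1,\gamma_2):=(1,-2,1)$. Set $v_0:=\gamma_i\gamma_j\gamma_k$ on $I_i\times I_j\times I_k$ and $v_0:=0$ elsewhere. Then $\int v_0=0$.

The faces of these 27 cubes are covered by the rectangles
$$
\{a\}\times[0,5]\times I_k,\qquad a=0,\dots,5,\quad k=0,1,2,
$$
and their images under cyclic permutations of the coordinates. In the relative interior of such a rectangle, the normal coordinate is an integer and the cyclically preceding coordinate is not. The relative interiors are therefore pairwise disjoint.

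Cut each rectangle along a diagonal into two triangles $C$. The jump of $v_0$ across a rectangle is a fixed multiple of $\gamma_j$ on its $j$-th cube face and zero elsewhere. The area of the part of that face in $C$ is affine in $j$. So the jump of $v_0$ has mean zero on each $C$. After scaling and translation, the whole configuration lies in $\Omega$ and has diameter less than $h$.

*Step 2: separation of the triangles.* Let $\Sigma$ be the union of the edges of all triangles. Let $\zeta_\delta$ be $0$ where $\operatorname{dist}(\cdot,\Sigma)\le\delta^2$, be $1$ where $\operatorname{dist}(\cdot,\Sigma)\ge\delta$, and be affine in $\log\operatorname{dist}(\cdot,\Sigma)$ in between. Then $\|\nabla\zeta_\delta\|^2=O(1/|\log\delta|)$.

Shrink each $C$ to a closed triangle $C_\delta$ in its relative interior such that $C\setminus C_\delta$ lies in $\{\operatorname{dist}(\cdot,\Sigma)<\delta^2\}$. The triangles $C_\delta$ are pairwise disjoint. The function $\zeta_\delta v_0$ is locally Lipschitz away from them. The integral $\varepsilon_C$ of its jump over $C_\delta$ tends to zero as $\delta\to0$.

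For each $C$, fix a small ball centred on $C$ that meets neither $\Sigma$ nor any other triangle. Let $\phi_C$ be a smooth function supported in this ball, multiplied by the indicator function of one side of $C$, whose jump has integral one. For small $\delta$, the function
$$
v_\delta:=\zeta_\delta v_0-\sum_C\varepsilon_C\phi_C
$$
belongs to $H^1_{NC,0}(\mathcal T)$ for every triangulation that has all $C_\delta$ among its sides. Moreover, $v_\delta\to v_0$ in $L^2$ and $\|\nabla_{NC}v_\delta\|\to0$.

*Step 3: the triangulation.* Enclose the $C_\delta$ in the interiors of disjoint convex polytopes $Q_C\subset\Omega$ of diameter at most $h$. Choose finitely many planes that contain all facets of $\Omega$ and of the $Q_C$ and that cut $\operatorname{conv}\Omega$ into cells of diameter at most $h$. The sum of the distances to these planes is convex, and these cells are its domains of linearity. Perturb its values at the vertices generically. The lower convex hull of the lifted vertices then gives a triangulation that refines the cells. Restrict it to $\Omega$.

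Inside each $Q_C$, recompute the lower convex hull from the lifted vertices on $\partial Q_C$ and the three vertices of $C_\delta$, the latter placed at a common height below all others. This leaves the triangulation of $\partial Q_C$ unchanged and has $C_\delta$ as a face. Another small generic perturbation of the heights makes the subdivision simplicial and preserves these faces.

*Step 4: conclusion.* Set $v:=I_{NC}v_\delta$, so that $\|\nabla_{NC}v\|\le\|\nabla_{NC}v_\delta\|$. On each $T$, the difference $e:=v_\delta-v$ has mean zero on all sides. For a vertex $P$ of $T$, this implies $\int_T\operatorname{div}((x-P)e)=0$, and hence $\|\Pi_0e\|_{L^2(T)}\le h_T\|\nabla e\|_{L^2(T)}/3$. With (2.1), we obtain $\|e\|\le h\|\nabla_{NC}v_\delta\|$. Thus $v\to v_0$ in $L^2$ while $\|\nabla_{NC}v\|\to0$. ∎

## 4 Quasi-Interpolation

From now on, $\mathcal T$ is Delaunay. For $\sigma\in H(\operatorname{div},\Omega)$, define
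$$
J\sigma:=\operatorname{argmin}\big\{\|\sigma-\tau\|_{L^2(\Omega)}\ :\ \tau\in RT_0(\mathcal T),\ \operatorname{div}\tau=\Pi_0\operatorname{div}\sigma\big\}.
$$
This is a linear projection onto $RT_0(\mathcal T)$.

Let $U$ be the union of the closed circumballs of $\mathcal T$. The *local mesh-size* $\bar R(x)$ is the largest radius of a closed ball in $U$ that contains $x$ and has no vertex in its interior. Set $\bar R:=0$ outside $U$. Every point of $U$ lies within distance $2R$ of a vertex, so
$$
h_T/2\le R_T\le\bar R\ \text{ on }T,\qquad \bar R\le2R\ \text{ on }\mathbb R^n .
$$

**Theorem 4.1 (quasi-interpolation).** *With $C(n):=6\cdot10^n$, all $\sigma\in H^1(\mathbb R^n;\mathbb R^n)$ and $u\in H^2(\mathbb R^n)$ satisfy*
$$
\|\sigma-J\sigma\|_{L^2(\Omega)}\le C(n)\,\|\bar R\,D\sigma\|_{L^2(U)},\tag{4.1}
$$
$$
\|\nabla u-J\nabla u\|_{L^2(\Omega)}\le3.5\,\max\big\{\|\bar R\,D^2u\|_{L^2(U)},\ \|\bar R\,\Delta u\|_{L^2(U)}\big\}.\tag{4.2}
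$$

No attempt is made to optimize $C(n)$. The estimates are first proved for periodic triangulations, which have no boundary.

### The periodic setting

Let $X\subset\mathbb R^n$ be a locally finite set that is periodic with respect to a cube $Q$ and carries positive periodic weights. Put
$$
r(y):=\min_{P\in X}\big(|y-P|^2+w_P\big)^{1/2},\qquad \bar r(x):=\sup\{r(y):|x-y|\le r(y)\}.
$$
The function $r$ is 1-Lipschitz. Assume that the minimizers are affinely independent for every $y$. Their convex hulls then form a periodic weighted Delaunay triangulation $\hat{\mathcal T}$ of $\mathbb R^n$. In this subsection, all fields are periodic, and sums and integrals extend over one period. Lemmas 2.2 and 2.3 apply without change.

For a face $G$ of codimension $k$, let $G^*$ be the set of all $y$ for which every vertex of $G$ is a minimizer. It is a convex polytope of dimension $k$ orthogonal to $G$. In particular, $T^*=\{c_T\}$, $F^*=[c_{T_+},c_{T_-}]$, and $S^*$ is the dual polygon.

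With the hat functions $\lambda_P$, define the continuous weight
$$
\rho(x):=\tfrac12\Big(\sum_P\lambda_P(x)\big(|P|^2+w_P\big)-|x|^2\Big)\ge0 .
$$
Expanding the squares shows that
$$
2\rho(x)=r(y)^2-|x-y|^2\qquad\text{for }x\in G,\ y\in G^*.\tag{4.3}
$$
Write $r_T:=r(c_T)$, regarded as a piecewise constant function. On $T$, (4.3) gives
$$
\nabla\rho=c_T-x,\qquad |\nabla\rho|\le r_T,\qquad \rho\le r_T^2/2,\qquad h_T\le2r_T,\qquad r_T\le\bar r .\tag{4.4}
$$
For sums $\alpha,\beta$ of smooth fields and Raviart–Thomas fields, define the finite volume product
$$
(\alpha,\beta)_*:=\sum_Fd_F\int_F(\alpha\cdot\nu_F)(\beta\cdot\nu_F),
$$
with seminorm $\|\cdot\|_*$. The divergence theorem gives
$$
(\alpha,\nabla_*\psi)_*=-(\operatorname{div}\alpha,\psi)\qquad\text{for }\psi\in P_0(\hat{\mathcal T}).\tag{4.5}
$$

**Lemma 4.2 (error identity).** *Let $\sigma$ be smooth, $\tau\in RT_0(\hat{\mathcal T})$, and $e:=\tau-\sigma$. Then*
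$$
\begin{aligned}
\|e\|^2={}&\|e\|_*^2+2\int\nabla\rho\cdot\big(e\operatorname{div}\tau-D\sigma\,e\big)-\sum_S\mu_S(\tau)\int_S\rho\\
&+\int\rho\Big(\frac{n-1}n(\operatorname{div}\tau)^2+\operatorname{tr}(D\sigma D\sigma)-(\operatorname{div}\sigma)^2\Big).
\end{aligned}
$$

*Proof.* Consider the symmetric bilinear form
$$
\mathcal Q(\alpha,\beta):=(\alpha,\beta)_*-(\alpha,\beta)+\int\nabla\rho\cdot(\alpha\operatorname{div}\beta+\beta\operatorname{div}\alpha).
$$
By (2.3) and (4.4), $\nabla\rho|_{T_+}-\nabla\rho|_{T_-}=-d_F\nu_F$. Lemma 2.2 with $W=\rho$ therefore reads
$$
\mathcal Q(\tau,\tau)=\sum_S\mu_S(\tau)\int_S\rho-\frac{n-1}n\int\rho\,(\operatorname{div}\tau)^2 .
$$
Piecewise integration of $\operatorname{div}((\nabla\rho\cdot\sigma)\alpha)$ gives
$$
(\sigma,\alpha)_*=(\sigma,\alpha)-\int(\nabla\rho\cdot\sigma)\operatorname{div}\alpha-\int\nabla\rho\cdot(D\sigma\,\alpha).\tag{4.6}
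$$
Hence $\mathcal Q(\sigma,\alpha)=\int\nabla\rho\cdot(\alpha\operatorname{div}\sigma-D\sigma\,\alpha)$. For $\alpha=\sigma$, one more integration by parts yields
$$
\mathcal Q(\sigma,\sigma)=\int\rho\big(\operatorname{tr}(D\sigma D\sigma)-(\operatorname{div}\sigma)^2\big).
$$
Insert these formulas into $\mathcal Q(e,e)=\mathcal Q(\tau,\tau)-2\mathcal Q(\sigma,e)-\mathcal Q(\sigma,\sigma)$. ∎

The next lemma replaces the usual scaling and overlap arguments. It uses the disjointness of the cells of the mixed complex [Ede99]. For $x\in G$, $y\in G^*$, $0\le t\le1$, and $|\xi|\le1/2$, write
$$
z_t:=(1-t)x+ty,\qquad x_t:=z_t+t\,r(y)\,\xi .
$$
Let $\langle\cdot\rangle$ denote the mean over $|\xi|\le1/2$. By (4.3), the segment from $x_0=x$ to $x_1=y+r(y)\xi$ lies in the closed ball of radius $r(y)$ around $y$. Thus
$$
r(y)\le\bar r(x_t).\tag{4.7}
$$

**Lemma 4.3.** *For $k\in\{1,2\}$, $0<t\le1$, and periodic measurable $\varphi\ge0$,*
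$$
\sum_{\operatorname{codim}G=k}\int_G\int_{G^*}\langle\varphi(x_t)\rangle\,dy\,dx\le96^n\,t^{-k}\int\varphi .
$$

*Proof.* Consider pairs $(x,y)\in G\times G^*$ and $(x',y')\in G'\times G'^*$. Let $P$ and $P'$ be vertices of $G$ and $G'$. Adding the two minimality conditions gives $(P-P')\cdot(y-y')\ge0$. Hence $(x-x')\cdot(y-y')\ge0$, and
$$
|z_t-z_t'|^2\ge(1-t)^2|x-x'|^2+t^2|y-y'|^2 .\tag{4.8}
$$
For $0<s<1$, the map $(x,y)\mapsto z_s$ is thus injective on the union of the products $G\times G^*$. It multiplies their measure by $(1-s)^{n-k}s^k$. Distinct products of the same type meet in null sets.

Let $V(\varrho)$ be the volume of a ball of radius $\varrho$. By Fubini's theorem and periodicity, the left-hand side equals $\int\varphi(a)\,m(a)\,da$. Here $m(a)$ is the integral of $1/V(t\,r(y)/2)$ over all pairs $(x,y)$, from all periods, with $|a-z_t|\le t\,r(y)/2$.

Fix one such pair $(x,y)$, let $(x',y')$ be any other, and abbreviate $r:=r(y)$ and $r':=r(y')$. By (4.8),
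$$
t|r-r'|\le t|y-y'|\le|z_t-z_t'|\le t(r+r')/2 .
$$
Consequently, $r/3\le r'\le3r$, $|y-y'|\le2r$, and $|z_t-z_t'|\le2tr$.

Let $s:=\min\{t,1/2\}$. Then $|z_s-z_s'|\le8tr$. This is clear for $t\le1/2$. For $t>1/2$, it follows from
$$
|z_s-z_s'|\le|y-y'|+(r+r')/2\le4r .
$$
The pairs in question therefore have measure at most $(1-s)^{k-n}s^{-k}V(8tr)\le2^nt^{-k}V(8tr)$. The integrand is at most $1/V(tr/6)$. Hence $m(a)\le2^n48^nt^{-k}$. ∎

**Proposition 4.4.** *For every smooth $\sigma$ there is $\tau\in RT_0(\hat{\mathcal T})$ with $\operatorname{div}\tau=\Pi_0\operatorname{div}\sigma$ and*
$$
\|\sigma-\tau\|\le C(n)\|\bar r\,D\sigma\|.
$$
*If $\sigma=\nabla u$ with periodic $u$, one can achieve $\|\sigma-\tau\|\le3.5\max\{\|\bar r\,D^2u\|,\|\bar r\,\Delta u\|\}$.*

*Proof.* Given $g\in RT_0(\hat{\mathcal T})$, let $\tau$ minimize $\|\tau-\sigma\|_*$ over $g+\nabla_*P_0(\hat{\mathcal T})$, and put $e:=\tau-\sigma$. Then $(e,\nabla_*\psi)_*=0$ for all $\psi$. With (4.5), this gives
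$$
\operatorname{div}\tau=\Pi_0\operatorname{div}\sigma,\qquad\|e\|_*\le\|g-\sigma\|_*,\qquad\Gamma_S(\tau)=\Gamma_S(g).\tag{4.9}
$$

*Step 1: gradients.* Let $\sigma=\nabla u$, take $g=0$, and let $M$ be the maximum in the assertion. Then $\mu_S(\tau)\ge0$ by Lemma 2.3, and $(\tau,e)_*=0$. With $\chi:=u+\nabla\rho\cdot\nabla u$, identity (4.6) and an integration by parts yield
$$
\|e\|_*^2=-(\nabla u,e)_*=(\chi,\operatorname{div}e)+\int\nabla\rho\cdot(D^2u\,e).
$$
On each simplex, $\nabla\chi=D^2u\,\nabla\rho$, and $\operatorname{div}e=(\Pi_0-1)\Delta u$ has mean zero. By (2.1) and (4.4), $|(\chi,\operatorname{div}e)|\le2M^2/\pi$.

Insert the formula for $\|e\|_*^2$ into Lemma 4.2 and drop the nonpositive terms. Since $\|r_T\operatorname{div}\tau\|\le M$, this gives
$$
\begin{aligned}
\|e\|^2&\le\frac2\pi M^2+\int\nabla\rho\cdot\big(2e\operatorname{div}\tau-D^2u\,e\big)+\int\rho\big((\operatorname{div}\tau)^2+|D^2u|^2\big)\\
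&\le3M\|e\|+(1+2/\pi)M^2 .
\end{aligned}
$$
Hence $\|e\|\le3.5M$.

*Step 2: the choice of $g$ for general fields.* Let $M:=\|\bar r\,D\sigma\|$. As in the construction of smoothed projections [CW08], average the line integrals of $\sigma$ over the images of the dual edges under the maps $\Psi_\xi(y):=y+r(y)\xi$:
$$
g\cdot\nu_F:=\frac1{d_F}\int_{F^*}\big\langle\sigma(\Psi_\xi(y))\cdot\big(\nu_F+\partial_{\nu_F}r(y)\,\xi\big)\big\rangle\,dy .
$$
The restriction of $r$ to each dual face is smooth, and $\Psi_\xi$ stretches its tangent vectors by at most $3/2$. Since $\langle\xi\rangle=0$, every $x\in F$ satisfies
$$
d_F\,\big|(g-\sigma(x))\cdot\nu_F\big|^2\le\frac94\int_{F^*}\big\langle|\sigma(x_1)-\sigma(x_0)|^2\big\rangle\,dy .
$$
We have $|x_1-x_0|\le3r(y)/2$ and $\int_0^1t^{-1/2}dt=2$. The Cauchy–Schwarz inequality and (4.7) therefore give
$$
|\sigma(x_1)-\sigma(x_0)|^2\le\frac92\int_0^1t^{1/2}\,|\bar rD\sigma|^2(x_t)\,dt .
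$$
Integrate over $x\in F$, sum over $F$, and apply Lemma 4.3 with $k=1$. Together with (4.9), this proves
$$
\|e\|_*^2\le\frac{81}4\,96^nM^2.\tag{4.10}
$$

*Step 3: the ridge terms.* The circulation $\Gamma_S(g)$ is the mean over $\xi$ of the line integral of $\sigma$ along $\Psi_\xi(\partial S^*)$. Stokes' theorem gives
$$
|\Gamma_S(g)|\le\frac92\int_{S^*}\langle|D\sigma(x_1)|\rangle\,dy .
$$
By (4.9), Lemma 2.3, and the Cauchy–Schwarz inequality,
$$
-\mu_S(\tau)\le\frac{81}8\int_{S^*}\langle|D\sigma(x_1)|^2\rangle\,dy .
$$
For $x\in S$ and $y\in S^*$, (4.3) and (4.7) give $0\le\rho(x)\le\bar r(x_1)^2/2$. Lemma 4.3 with $k=2$ and $t=1$ now shows
$$
-\sum_S\mu_S(\tau)\int_S\rho\le\frac{81}{16}\,96^nM^2.\tag{4.11}
$$

*Step 4: conclusion.* Insert (4.4), (4.10), (4.11), and $\|r_T\operatorname{div}\tau\|\le\sqrt n\,M$ into Lemma 4.2. The result is
$$
\|e\|^2\le\Big(26\cdot96^n+\frac{n+1}2\Big)M^2+2(\sqrt n+1)M\|e\| .
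$$
This implies $\|e\|\le6\cdot10^nM$. ∎

### Bounded domains

*Proof of Theorem 4.1.* By density, assume that $\sigma$, respectively $u$, is smooth with compact support. Choose a cube $Q$ that contains $U$ and this support at distance greater than $8R$ from $\partial Q$. Extend $\sigma$, respectively $u$, periodically.

For $0<\delta<R$, choose a finite set $Y\subset Q\setminus U$ such that every point of $Q\setminus U$ lies within distance $\delta$ of $Y$. Let $X$ be the periodic extension of $\mathcal N\cup Y$. Give $\mathcal N$ weights as in Definition 2.1, and give $Y$ the weight zero. The points of $Y$ lie outside the closed circumballs. If the weights are small enough, the condition of Definition 2.1 therefore persists for each $T\in\mathcal T$, with $X$ in place of $\mathcal N$.

This condition is stable under small changes of the weights. So the weights can be chosen generic, periodic, and in $(0,\delta^2)$. Then $r\le2R+2\delta\le4R$. The minimizers for a given $y$ are hence distinct modulo periods, and genericity makes them affinely independent. The resulting periodic triangulation $\hat{\mathcal T}$ contains $\mathcal T$.

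The restriction to $\Omega$ of the field $\tau$ from Proposition 4.4 is admissible in the definition of $J\sigma$. This proves (4.1) and (4.2) with the norms on $Q$ and the weight $\bar r=\bar r_\delta$ on the right-hand side.

It remains to let $\delta\to0$. Fix $x$ in the support and consider balls with centres $y_\delta$ and radii $r(y_\delta)$ that contain $x$. Every $P\in X$ satisfies $|y_\delta-P|^2\ge r(y_\delta)^2-\delta^2$. A limit of such balls with positive radius therefore contains no vertex of $\mathcal T$ and no point of $Q\setminus U$ in its interior. Thus $\limsup_{\delta\to0}\bar r_\delta(x)\le\bar R(x)$. Since $\bar r_\delta\le4R$, the reverse Fatou lemma finishes the proof. ∎

**Example 4.5 (slivers).** The tetrahedron $T$ with vertices $(\pm1,0,\varepsilon)$ and $(0,\pm1,-\varepsilon)$ has circumradius $(1+\varepsilon^2)^{1/2}$ and volume $4\varepsilon/3$. The canonical Raviart–Thomas interpolant $\tau$ of $\nabla(x_2x_3)$ satisfies $\int_T\tau_2=\frac29(1+2\varepsilon^2)$. Hence
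$$
\|\tau\|_{L^2(T)}^2\ge\frac1{27\varepsilon},
$$
and Theorem 4.1 is false for this operator.

Slivers need not be isolated. For small $\varepsilon$, every Delaunay triangulation of the points $(i,j,k+(-1)^{i+j}\varepsilon)$ with $i,j,k\in\mathbb Z$ contains a sliver of this type for each horizontal lattice square. Theorem 4.1 holds uniformly in $\varepsilon$ on these meshes.

## 5 Enrichment Operator

For $\sigma\in H(\operatorname{div},\Omega)$ and $v\in H^1_{NC,0}(\mathcal T)$, define the consistency error
$$
\mathcal C_\sigma(v):=(\sigma,\nabla_{NC}v)+(\operatorname{div}\sigma,v).
$$
It vanishes for $v\in H^1_0(\Omega)$. By (2.2), it equals $(\sigma-J\sigma,\nabla_{NC}v)+((1-\Pi_0)\operatorname{div}\sigma,v)$. With (2.1), it follows that
$$
|\mathcal C_\sigma(v)|\le\Big(\|\sigma-J\sigma\|+\frac2\pi\|R_T\operatorname{div}\sigma\|\Big)\|\nabla_{NC}v\|.\tag{5.1}
$$
In this section, $v$ and $\nabla_{NC}v$ are extended by zero to $\mathbb R^n$.

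**Theorem 5.1 (enrichment).** *There is a linear map $E:H^1_{NC,0}(\mathcal T)\to H^1(\mathbb R^n)$ with $Ev=v$ for $v\in H^1_0(\Omega)$ and*
$$
\|\nabla Ev\|_{L^2(\mathbb R^n)}\le\|\nabla_{NC}v\|,\qquad\|v-Ev\|_{L^2(\mathbb R^n)}\le8R\,\|\nabla_{NC}v\|.
$$

*Proof.* The field $q:=\nabla_{NC}v$ has compact support, and $\int q=0$ by (2.2). So $-i\xi\cdot\hat q(\xi)/|\xi|^2$ is bounded near $\xi=0$. It is the Fourier transform of a function $Ev\in H^1(\mathbb R^n)$, and $\nabla Ev$ is the $L^2$ projection of $q$ onto gradients. This proves all claims except the last.

Any $\phi\in C_c^\infty(\mathbb R^n)$ satisfies $\|D^2\phi\|=\|\Delta\phi\|$ on $\mathbb R^n$. By (5.1) and (4.2),
$$
(v-Ev,\Delta\phi)=\mathcal C_{\nabla\phi}(v)\le(7+2/\pi)\,R\,\|\Delta\phi\|\,\|\nabla_{NC}v\| .
$$
The functions $\Delta\phi$ are dense in $L^2(\mathbb R^n)$. ∎

Theorem 5.1 and Rellich's theorem give discrete compactness. If $R\to0$ along a sequence of Delaunay triangulations, then any sequence of Crouzeix–Raviart functions with bounded energy has a subsequence that converges in $L^2(\Omega)$ to a function in $H^1_0(\Omega)$.

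## 6 Constants in the Error Estimates

Let $f\in L^2(\Omega)$, and let $A$ be a bounded measurable field of symmetric, uniformly positive definite matrices. Let $u\in H^1_0(\Omega)$ solve $-\operatorname{div}\sigma=f$ with $\sigma:=A\nabla u$.

The Crouzeix–Raviart solution $u_{CR}\in CR^1_0(\mathcal T)$ satisfies
$$
(A\nabla_{NC}u_{CR},\nabla_{NC}v)=(f,v)\qquad\text{for all }v\in CR^1_0(\mathcal T).
$$
The flux $\sigma_{RT}$ of the mixed method minimizes $\|A^{-1/2}\tau\|$ among all $\tau\in RT_0(\mathcal T)$ with $\operatorname{div}\tau=-\Pi_0f$. Abbreviate
$$
\operatorname{err}(\mathcal T):=\|\nabla_{NC}(u-u_{CR})\|+\|\sigma-\sigma_{RT}\|.
$$
Below, $C$ depends only on $\Omega$ and on the bounds for the eigenvalues of $A$.

**Theorem 6.1 (convergence on Delaunay triangulations).**

1. *Along every sequence of Delaunay triangulations of $\Omega$ with $R\to0$, we have $\operatorname{err}(\mathcal T)\to0$.*
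2. *If $\nabla u$ and $\sigma$ belong to $H^1(\Omega;\mathbb R^n)$, then*
$$
\operatorname{err}(\mathcal T)\le CR\big(\|\nabla u\|_{H^1(\Omega)}+\|\sigma\|_{H^1(\Omega)}\big).
$$
3. *Let $A=I$, let $\tilde u\in H^2(\mathbb R^n)$ be any extension of $u$, and set $M:=\max\{\|\bar RD^2\tilde u\|_{L^2(U)},\|\bar R\Delta\tilde u\|_{L^2(U)}\}$. Then*
$$
\|\nabla u-\sigma_{RT}\|\le3.5\,M,\qquad\|\nabla_{NC}(u-u_{CR})\|\le4.2\,M .
$$
4. *If $A=I$ and $\Omega$ is convex, then (1.2) holds.*

*Proof.* Divergence-free fields are orthogonal to $A^{-1}\sigma=\nabla u$. So $\sigma_{RT}$ also minimizes $\|A^{-1/2}(\sigma-\tau)\|$ under the same constraint. Hence $\|\sigma-\sigma_{RT}\|\le C\|\sigma-J\sigma\|$, and $\sigma_{RT}=J\sigma$ if $A=I$.

The function $v:=I_{NC}u-u_{CR}$ satisfies
$$
(A\nabla_{NC}v,\nabla_{NC}v)=(A(\Pi_0-1)\nabla u,\nabla_{NC}v)+\mathcal C_\sigma(v).\tag{6.1}
$$
With (5.1), it follows that
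$$
\operatorname{err}(\mathcal T)\le C\big(\|(1-\Pi_0)\nabla u\|+\|\sigma-J\sigma\|+R\|f\|\big).\tag{6.2}
$$
Assertion 2 follows from (6.2), (2.1), and (4.1) applied to an $H^1$ extension of $\sigma$.

For assertion 1, let $\tilde\sigma\in C_c^\infty(\mathbb R^n;\mathbb R^n)$. Correct the divergence of $J\tilde\sigma$ with Lemma 3.2 to obtain
$$
\|\sigma-J\sigma\|\le\|\sigma-\tilde\sigma\|+\|\tilde\sigma-J\tilde\sigma\|+2.1\,L\,\|\operatorname{div}(\sigma-\tilde\sigma)\| .
$$
The middle term tends to zero by (4.1), and the fields $\tilde\sigma$ are dense in $H(\operatorname{div},\Omega)$. Likewise, $\|(1-\Pi_0)\nabla u\|\to0$ by (2.1) and density. Now use (6.2).

For $A=I$, the first term on the right of (6.1) vanishes. Then (5.1) and (4.2) give $\|\nabla_{NC}v\|\le(3.5+2/\pi)M$. The remaining part $(1-\Pi_0)\nabla u$ of the error is orthogonal to $\nabla_{NC}v$ and has norm at most $2M/\pi$. This proves assertion 3.

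On a convex domain, $\|u\|_{H^2(\Omega)}\le C\|f\|$ [Gri85], which gives the energy estimates in (1.2). Let $e:=u-u_{CR}$. Let $\phi\in H^1_0(\Omega)$ solve $-\Delta\phi=e$, and let $e'$ be its Crouzeix–Raviart error. Then
$$
\|e\|^2=(\nabla_{NC}e,\nabla_{NC}e')-\mathcal C_{\nabla u}(e')-\mathcal C_{\nabla\phi}(e).
$$
Each term on the right is at most $CR^2\|f\|\|e\|$, by the energy estimates, (5.1), and (4.1). ∎

Since (4.1) is not restricted to gradients, the same argument applies to systems. Let $u\in H^1_0(\Omega;\mathbb R^n)$ and $p$ with mean zero solve the Stokes equations $-\Delta u+\nabla p=f$ and $\operatorname{div}u=0$. Let $(u_{CR},p_0)\in CR^1_0(\mathcal T)^n\times P_0(\mathcal T)$ be the solution of the Crouzeix–Raviart scheme [CR73], where $p_0$ has mean zero.

**Theorem 6.2 (Stokes equations).** *If $u\in H^2(\Omega;\mathbb R^n)$ and $p\in H^1(\Omega)$, then every Delaunay triangulation satisfies*
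$$
\|D_{NC}(u-u_{CR})\|+\|p-p_0\|\le CR\big(\|u\|_{H^2(\Omega)}+\|p\|_{H^1(\Omega)}\big).
$$

*Proof.* Put $\sigma:=Du-pI$ and apply $\mathcal C_\sigma$ row by row. Every $v\in CR^1_0(\mathcal T)^n$ satisfies
$$
(D_{NC}(u-u_{CR}),D_{NC}v)-(p-p_0,\operatorname{div}_{NC}v)=\mathcal C_\sigma(v).
$$
By (5.1) and (4.1), the right-hand side is at most $CR\|\sigma\|_{H^1(\Omega)}\|D_{NC}v\|$.

The choice $v=I_{NC}u-u_{CR}$ has $\operatorname{div}_{NC}v=0$ and, with (2.1), bounds the velocity error. Next choose $z\in H^1_0(\Omega;\mathbb R^n)$ with $\operatorname{div}z=\Pi_0p-p_0$ and $\|Dz\|\le C\|\Pi_0p-p_0\|$. The choice $v=I_{NC}z$ bounds $\|\Pi_0p-p_0\|$, and (2.1) bounds $\|p-\Pi_0p\|$. ∎

**Remark 6.3 (circumradius and mesh-size).** One always has $h_{\max}:=\max_Th_T\le2R$. If the circumcentre of $T$ lies in $\overline\Omega$, then it belongs to some simplex whose vertices are all at distance at least $R_T$ from it, and so $R_T\le h_{\max}$. Thus $R$ can exceed $h_{\max}$ only through circumcentres outside the domain. If there are none, Theorems 6.1 and 6.2 give the classical first-order estimates in $h_{\max}$, with constants independent of all angles.

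## References

[AADL11] G. Acosta, T. Apel, R. G. Durán, A. L. Lombardi. Error estimates for Raviart–Thomas interpolation of any order on anisotropic tetrahedra. *Math. Comp.* 80 (2011).

[AD99] G. Acosta, R. G. Durán. The maximum angle condition for mixed and nonconforming elements: application to the Stokes equations. *SIAM J. Numer. Anal.* 37 (1999).

[Beb03] M. Bebendorf. A note on the Poincaré inequality for convex domains. *Z. Anal. Anwendungen* 22 (2003).

[BMO96] J. Baranger, J.-F. Maitre, F. Oudin. Connection between finite volume and mixed finite element methods. *RAIRO Modél. Math. Anal. Numér.* 30 (1996).

[Bre03] S. C. Brenner. Poincaré–Friedrichs inequalities for piecewise $H^1$ functions. *SIAM J. Numer. Anal.* 41 (2003).

[CDE+00] S.-W. Cheng, T. K. Dey, H. Edelsbrunner, M. A. Facello, S.-H. Teng. Sliver exudation. *J. ACM* 47 (2000).

[CH18] C. Carstensen, F. Hellwig. Constants in discrete Poincaré and Friedrichs inequalities and discrete quasi-interpolation. *Comput. Methods Appl. Math.* 18 (2018).

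[CR73] M. Crouzeix, P.-A. Raviart. Conforming and nonconforming finite element methods for solving the stationary Stokes equations I. *RAIRO* 7 (1973).

[CW08] S. H. Christiansen, R. Winther. Smoothed projections in finite element exterior calculus. *Math. Comp.* 77 (2008).

[DLL19] M. Duprez, V. Lleras, A. Lozinski. Finite element method with local damage of the mesh. *ESAIM Math. Model. Numer. Anal.* 53 (2019).

[DRS10] J. A. De Loera, J. Rambau, F. Santos. *Triangulations: Structures for Algorithms and Applications.* Springer, 2010.

[DS26] L. Diening, J. Storn. Optimal AFEM convergence for any bulk parameter smaller than one. arXiv:2610.39719 (2026).

[DT11] O. Devillers, M. Teillaud. Perturbations for Delaunay and weighted Delaunay 3D triangulations. *Comput. Geom.* 44 (2011).

[Ede99] H. Edelsbrunner. Deformable smooth surface design. *Discrete Comput. Geom.* 21 (1999).

[Gri85] P. Grisvard. *Elliptic Problems in Nonsmooth Domains.* Pitman, 1985.

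[IKT21] H. Ishizaka, K. Kobayashi, T. Tsuchiya. Crouzeix–Raviart and Raviart–Thomas finite-element error analysis on anisotropic meshes violating the maximum-angle condition. *Jpn. J. Ind. Appl. Math.* 38 (2021).

[Ish26] H. Ishizaka. On discrete Sobolev inequalities for nonconforming finite elements under a semiregular mesh condition. *IMA J. Numer. Anal.* (2026), drag006.

[KT18] K. Kobayashi, T. Tsuchiya. Error analysis of Crouzeix–Raviart and Raviart–Thomas finite element methods. *Jpn. J. Ind. Appl. Math.* 35 (2018).

[MTTW99] G. L. Miller, D. Talmor, S.-H. Teng, N. Walkington. On the radius-edge condition in the control volume method. *SIAM J. Numer. Anal.* 36 (1999).

[Nic92] R. A. Nicolaides. Direct discretization of planar div-curl problems. *SIAM J. Numer. Anal.* 29 (1992).

[Osw17] P. Oswald. Nonconforming P1 elements on distorted triangulations: lower bounds for the discrete energy norm error. *Appl. Math.* 62 (2017).

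[PW60] L. E. Payne, H. F. Weinberger. An optimal Poincaré inequality for convex domains. *Arch. Rational Mech. Anal.* 5 (1960).

[PY92] M. S. Paterson, F. F. Yao. Optimal binary space partitions for orthogonal objects. *J. Algorithms* 13 (1992).

[QLM+26] A. Quiriny, J. Lambrechts, N. Moës, V. Kučera, J.-F. Remacle. Taming slivers: a robust TFEM framework for reliable computations on degenerate tetrahedral meshes. arXiv:2606.14301 (2026).

[Sch14] R. Schneider. *Convex Bodies: The Brunn–Minkowski Theory.* 2nd ed., Cambridge University Press, 2014.

[She98] J. R. Shewchuk. Tetrahedral mesh generation by Delaunay refinement. *Proc. 14th Annual Symposium on Computational Geometry* (1998).

[Voh05] M. Vohralík. On the discrete Poincaré–Friedrichs inequalities for nonconforming approximations of the Sobolev space $H^1$. *Numer. Funct. Anal. Optim.* 26 (2005).
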